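# The number of $n$-quasigroups of order 4 by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, computer-free proof of the Potapov–Krotov bounds $3^{n+1}2^{2^n+1}\le v_n\le(3^{n+1}+1)2^{2^n+1}$, $n\ge5$, on the number $v_n$ of $n$-quasigroups of order 4.

*Keywords:* $n$-quasigroups, MDS codes, multiaffine maps, decomposability.

*MSC:* 20N15, 05B15, 94B25.

Let $\Sigma$ be a four-element set. A map $f:\Sigma^n\to\Sigma$ is an *$n$-quasigroup* (of order 4) if fixing any $n-1$ of its arguments always leaves a permutation of $\Sigma$. The graphs of these maps are the distance 2 MDS codes in $\Sigma^{n+1}$.

Potapov and Krotov proved the above bounds in [1], after an announcement in [2]. They showed that almost all $n$-quasigroups belong to an explicit family, the semilinear ones. Their proof uses a decomposition theory of double-MDS-codes [3], an analysis of the layers of such codes, and a computer enumeration for $n\le5$. They later proved that every $n$-quasigroup is semilinear or decomposable [4], and derived a recurrence for $v_n$ from this [5]. The proof in [4] in turn uses a lemma of [1], a reducibility test [6], two further case analyses, and an exhaustive check for small $n$.

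Here we prove this dichotomy directly, by calculations with $2\times2$ matrices, and then count. Every permutation of $\mathbb F_2^2$ is affine, so an $n$-quasigroup is a polynomial map whose Jacobian determinant in each argument equals 1 on $\Sigma^n$. The new step, Lemma 1, shows that these determinants equal 1 *as polynomials*. We can therefore study the quasigroup at a single generic point, where its second derivatives show the decomposition. No result of the papers above is assumed.

Section 1 treats reduced and semilinear quasigroups. Section 2 proves Lemma 1, Section 3 proves the dichotomy, and Section 4 proves the bounds.

The elementary counts of Section 1, and the idea of estimating decomposable quasigroups by counting superpositions, come from [1]. Polynomial matrices of determinant 1 were used to construct binary quasigroups in [7]. Section 3 adapts two classical ideas: Leontief's test for separability by ratios of partial derivatives [8], and Gallai's use of monochromatic components in colorings without three-colored triangles [9].

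## 1. Reduced and semilinear $n$-quasigroups

We take $\Sigma=\mathbb F_2^2$ and write $[n]=\{1,\dots,n\}$, $\bar x=(x_1,\dots,x_n)$, and $\langle u,v\rangle=\det(u,v)$. All vector and matrix calculations are in characteristic 2. The plane $\Sigma$ has $4\cdot6=24$ invertible affine transformations, so all its permutations are affine.

**Definition.** An $n$-quasigroup $f$ is *reduced* if $f(0,\dots,0,x,0,\dots,0)=x$ for every $x$ in every position. Let $v_n^\star$ be the number of reduced $n$-quasigroups.

**Proposition 1.** $v_n=4\cdot6^n v_n^\star$.

*Proof.* Every $n$-quasigroup has a unique expression $c+g(A_1x_1,\dots,A_nx_n)$ with $c\in\Sigma$, $A_i\in GL_2(\mathbb F_2)$, and $g$ reduced. Indeed, $x\mapsto c+A_ix$ must be its restriction to the $i$th axis. ▲

**Definition.** Let $a\in\Sigma\setminus\{0\}$. A reduced $n$-quasigroup $f$ is *$a$-semilinear* if
$$\langle f(\bar x),a\rangle\equiv\langle x_1+\dots+x_n,a\rangle,$$
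and *semilinear* if this holds for some $a$. Put $s_n=2^{2^n-n-1}$.

A superposition of $a$-semilinear quasigroups is clearly $a$-semilinear. So is a quasigroup obtained from an $a$-semilinear one by setting some arguments to zero.

**Proposition 2.** *For each $a$ there are $s_n$ $a$-semilinear $n$-quasigroups. The sum $x_1+\dots+x_n$ lies in all three classes, and no other quasigroup lies in two of them. Hence there are $3s_n-2$ reduced semilinear $n$-quasigroups.*

*Proof.* The defining identity says that $f(\bar x)=\sum x_i+\varphi(\bar x)a$ with $\varphi:\Sigma^n\to\mathbb F_2$. Such a map is a quasigroup exactly when adding $a$ to one argument never changes $\varphi$, that is, when $\varphi$ is a Boolean function of $\langle x_1,a\rangle,\dots,\langle x_n,a\rangle$. It is reduced exactly when this function vanishes on the $n+1$ words of weight at most 1. Finally, the identities for two different $a$ force $f=\sum x_i$. ▲

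## 2. Unimodular maps

Let $F$ be the field of rational functions over $\mathbb F_2$ in countably many indeterminates, and let $V=F^2\supset\Sigma$. Since $F$ is infinite, we identify polynomials with the functions they define. Note that an affine function on $V$ that is constant on $\Sigma$ is constant.

A map is *multiaffine* if it is affine in each argument. Equivalently, it is a sum of multilinear maps, one for each subset of the arguments. An $n$-quasigroup is multiaffine over $\mathbb F_2$. It therefore has a unique multiaffine extension $V^n\to V$, given by the same polynomials and denoted by the same letter.

Let $f:V^n\to V$ be multiaffine and let $i,j,k$ be distinct. Write $\bar x+e^{(i)}$ for the result of adding $e\in V$ to the $i$th entry of $\bar x$. The derivatives $D_if(\bar x)$, $D_{ij}f(\bar x)$, $D_{ijk}f(\bar x)$ are the linear, bilinear, and trilinear maps defined by
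$$
\begin{aligned}
f(\bar x+e^{(i)})&=f(\bar x)+D_if(\bar x)\,e,\\
D_if(\bar x+e^{(j)})&=D_if(\bar x)+D_{ij}f(\bar x)(\cdot,e),\\
D_{ij}f(\bar x+e^{(k)})&=D_{ij}f(\bar x)+D_{ijk}f(\bar x)(\cdot,\cdot,e).
\end{aligned}\tag{1}
$$
A derivative does not depend on the arguments named in its subscript.

**Definition.** A multiaffine map $f$ is *unimodular* if $\det D_if\equiv1$ on $V^n$ for every $i$. A bilinear map $V\times V\to V$ is *elementary* if it has the form $\ell(x)m(y)a$, where $a\ne0$ is a vector and $\ell,m$ are linear forms, possibly zero.

**Proposition 3.** *Let $f$ be multiaffine with $\det D_if\equiv1$ for some $i$. Then for every $j\ne i$ and every $\bar x$ the map $D_{ij}f(\bar x)$ is elementary. More precisely, with $M=D_if(\bar x)$,*
$$D_{ij}f(\bar x)(d,e)=\langle Md,a\rangle\,m(e)\,a$$
*for some vector $a\neq0$ and linear form $m$.*

*Proof.* The matrices $N(e)=D_{ij}f(\bar x)(\cdot,e)\,M^{-1}$ form a linear space. By (1), each of them satisfies $\det(I+\lambda N)=1$ for all $\lambda\in F$. Thus $\operatorname{tr}N=\det N=0$.

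If the space is nonzero, choose a basis in which it contains $E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. For any member $N=\left(\begin{smallmatrix}p&q\\r&p\end{smallmatrix}\right)$, the equations $\det N=\det(N+E)=0$ give $r=0$ and then $p=0$. So every $N(e)$ is a multiple of $E$. Finally, $E$ is a multiple of $\langle\cdot,a\rangle a$, where $a$ is the first basis vector. ▲

**Proposition 4.** *Let $R_1,\dots,R_4$ be distinct elementary maps with sum zero. Then at least one of the following holds:*

(a) *all their values lie in one line through $0$;*

(b) *for some $d\ne0$, all $R_t(d,\cdot)$ are zero;*

(c) *for some $d\ne0$, all $R_t(\cdot,d)$ are zero.*

*Proof.* Write $R_t=p_ta_t$ with $p_t=\ell_t(x)m_t(y)$. If (a) fails, we may assume that $a_3,a_4$ form a basis. Then $\sum p_ta_t=0$ expresses $p_3$ and $p_4$ as linear combinations of $p_1,p_2$. If $\ell_1,\ell_2$ are linearly dependent, a common nonzero root gives (b). Likewise, dependence of $m_1,m_2$ gives (c).

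Suppose both pairs are independent. Then $p_1,p_2$ are independent, and $\alpha p_1+\beta p_2$ has rank 2 whenever $\alpha\beta\ne0$. So each of $p_3,p_4$ is a multiple of $p_1$ or of $p_2$. For the sum to vanish, one of $R_3,R_4$ must cancel $R_1$, and the other must cancel $R_2$. In characteristic 2 this contradicts distinctness. ▲

**Lemma 1** (on extension of scalars). *Every $n$-quasigroup $f$ is unimodular.*

*Proof.* We use induction on $n$. For $n=1$, every invertible matrix over $\mathbb F_2$ has determinant 1. For $n=2$, put $g=f$. For $n\ge3$, obtain $g$ by fixing any $n-3$ arguments of $f$ at any values in $V$. It suffices to show that $g$ is unimodular. By induction, $g$ becomes unimodular whenever one of its arguments is fixed at a value in $\Sigma$.

(∗) *If, for some $j\neq i$, we have $\det D_{ij}g(\bar x)(\cdot,e)=0$ for all $\bar x$ and $e$, then $\det D_ig\equiv1$.*

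Indeed, $\det D_ig$ has degree at most 2 in $x_j$, and by (1) its quadratic part is $\det D_{ij}g(\bar x)(\cdot,x_j)=0$. So it is affine in $x_j$. It equals 1 for $x_j\in\Sigma$, and hence for all $x_j$.

*Case $n=2$.* Put $H=D_{12}g$ and take $e\in\Sigma\setminus\{0\}$. Since $g$ is a quasigroup,
$$g(x,e)+g(x,0)=D_2g(\bar 0)e+H(x,e)$$
is nonzero for every $x\in\Sigma$. Hence $H(\cdot,e)$ is singular. The binary quadratic form $e\mapsto\det H(\cdot,e)$ thus vanishes at $(1,0)$, $(0,1)$, $(1,1)$, so it is zero. By (∗), $\det D_1g\equiv1$. By symmetry, $\det D_2g\equiv1$.

*Case $n\ge3$.* Put $T=D_{123}g$. We first show that $T$ has an argument in which it is singular for all values of the other two. By Proposition 3, applied to $g(\cdot,\cdot,t)$, the four maps
$$R_t=D_{12}g(0,0,t)=R_0+T(\cdot,\cdot,t),\qquad t\in\Sigma,$$
are elementary. Their sum is zero. If $R_s=R_t$ with $s\ne t$, then $T(\cdot,\cdot,s+t)=0$, and the third argument is as required. Otherwise Proposition 4 applies. Since $\Sigma$ spans $V$, every $T(\cdot,\cdot,z)$ is a linear combination of the $R_t$. So we can take the first argument in cases (a) and (b), and the second in case (c).

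Renumber the arguments so that $\det T(\cdot,y,z)\equiv0$. For fixed $e$, consider $\det D_{12}g(\bar x)(\cdot,e)$ as a function of $x_3$. Its quadratic part is $\det T(\cdot,e,x_3)=0$, so it is affine. It vanishes for $x_3\in\Sigma$ by Proposition 3, and hence everywhere. Now (∗) gives $\det D_1g\equiv1$.

By Proposition 3, the maps $D_{21}g$ and $D_{31}g$ are then elementary at every point. So (∗) also gives $\det D_2g\equiv\det D_3g\equiv1$. ▲

## 3. Decomposable $n$-quasigroups

Let $f$ be unimodular and fix a point $\bar x\in V^n$. Put $M_i=D_if(\bar x)$ and
$$B_{ij}(u,v)=D_{ij}f(\bar x)(M_i^{-1}u,M_j^{-1}v).$$
Proposition 3, applied to both $i$ and $j$, gives
$$B_{ij}(u,v)=\rho\,\langle u,a\rangle\langle v,a\rangle\,a\tag{2}$$
for some $\rho\in F$ and $a\in V\setminus\{0\}$ depending on $i,j$. In particular, $B_{ij}=B_{ji}$.

**Definition.** The graph $\Gamma(f,\bar x)$ has vertex set $[n]$, and $ij$ is an edge if $B_{ij}\ne0$. The *color* of this edge is the line $Fa$ spanned by the values of $B_{ij}$.

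**Lemma 2** (on adjacent edges of different colors). *If $ij$ and $ik$ are edges of different colors, then*

(a) $D_{ijk}f(\bar x)\ne0$;

(b) $B_{jk}=B_{ij}$ *or* $B_{jk}=B_{ik}$.

*Proof.* Let $(i,j,k)=(1,2,3)$. Add $M_1^{-1}x$, $M_2^{-1}y$, $M_3^{-1}z$ to the first three entries of $\bar x$. The resulting increment of $f$ is a unimodular map
$$g(x,y,z)=x+y+z+B_{12}(x,y)+B_{13}(x,z)+B_{23}(y,z)+T(x,y,z),$$
where $T$ is $D_{123}f(\bar x)$ after these invertible substitutions. Let $(\rho,a)$, $(\sigma,b)$, $(\tau,c)$ represent $B_{12}$, $B_{13}$, $B_{23}$ as in (2). By hypothesis, $\rho\sigma\ne0$ and $a,b$ form a basis.

(a) We have $D_1g=I+X+Y+Z$, where, in the basis $a,b$,
$$X=B_{12}(\cdot,y)=\begin{pmatrix}0&\alpha\\0&0\end{pmatrix},\quad
Y=B_{13}(\cdot,z)=\begin{pmatrix}0&0\\\beta&0\end{pmatrix},\quad
Z=T(\cdot,y,z)=\begin{pmatrix}p&q\\r&s\end{pmatrix}.$$
Here $\alpha(y)$ and $\beta(z)$ are nonzero linear forms, and $p,q,r,s$ are bilinear forms in $y,z$. Separating the identity
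$$(1+p)(1+s)+(\alpha+q)(\beta+r)=1$$
by degrees in $y$ and $z$, we obtain the polynomial identities
$$\alpha r=0,\qquad \beta q=0,\qquad ps=qr,\qquad p+s=\alpha\beta.$$
Hence $q=r=0$ and $\{p,s\}=\{0,\alpha\beta\}$. Thus $T\neq0$, and $Z\equiv XY$ or $Z\equiv YX$.

(b) Interchanging the indices 2 and 3 if necessary, assume $Z\equiv YX$, that is, $T(x,y,z)=B_{13}(B_{12}(x,y),z)$. Then
$$D_2g=I+X'+Y'+YX',\qquad X'=B_{12}(x,\cdot),\quad Y'=B_{23}(\cdot,z).$$
Since $X'$ and $Y'$ have trace zero, the part of $\det D_2g\equiv1$ that is bilinear in $x,z$ reads $\operatorname{tr}(YX')=\operatorname{tr}(Y'X')$. For any matrix $W$ we have $\operatorname{tr}(WX')=\rho\langle x,a\rangle\langle Wa,a\rangle$. Therefore
$$\sigma\langle a,b\rangle^2\langle z,b\rangle\equiv\tau\langle a,c\rangle^2\langle z,c\rangle.$$
The left side is a nonzero form in $z$, so $c$ is proportional to $b$. We may take $c=b$, and then $\tau=\sigma$. Thus $B_{23}=B_{13}$. ▲

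We can now prove the dichotomy of [4]. For $K\subseteq[n]$, let $\bar x_K$ be the tuple of the $x_i$ with $i\in K$, in increasing order of $i$.

**Theorem 1** (on the decomposition of nonsemilinear $n$-quasigroups). *Every reduced $n$-quasigroup $f$ that is not semilinear has the form*
$$f(\bar x)=h\bigl(g(\bar x_K),\bar x_{[n]\setminus K}\bigr),\qquad 2\le|K|<n,\tag{3}$$
*where $g$ and $h$ are reduced quasigroups and $g$ is semilinear.*

*Proof.* By Lemma 1, $f$ is unimodular. Let $\bar\xi\in V^n$ be a point whose $2n$ coordinates are distinct indeterminates of $F$. A polynomial equation with coefficients in $\mathbb F_2$ that holds at $\bar\xi$ holds identically. We work with the graph $\Gamma(f,\bar\xi)$.

(∗) *For some color, the subgraph formed by the edges of that color has a connected component $K$ with $2\le|K|<n$.*

Suppose not. Then every color that occurs at all occurs at every vertex. The slope of a color is $\infty$ or a rational function of $\bar\xi$ over $\mathbb F_2$. Computing it from an edge at $i$ shows that it does not involve $\xi_i$, because $D_{ij}f$ does not depend on $x_i$. This holds for every $i$, so the slope is $0$, $1$, or $\infty$. Thus each color is $Fa$ with $a\in\Sigma\setminus\{0\}$.

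For an edge $ij$ of color $Fa$, the equation $\langle D_{ij}f,a\rangle=0$ holds at $\bar\xi$, and hence identically. By (1), the values of $D_{ijk}f$ also lie in $Fa$. If two colors occurred, there would be edges $ij$ and $ik$ of different colors. The values of $D_{ijk}f$ would then lie in both lines and so be zero, contrary to Lemma 2(a).

Hence there is one $a\in\Sigma\setminus\{0\}$ with $\langle D_{ij}f,a\rangle\equiv0$ for all $i\neq j$. So $\langle f,a\rangle$ is affine. Since $f$ is reduced, it is $a$-semilinear. This contradiction proves (∗).

(∗∗) *For $i,j\in K$, the matrix $(D_if)^{-1}D_jf$ depends only on $\bar x_K$.*

Its entries are polynomials over $\mathbb F_2$, since $\det D_if\equiv1$. These matrices multiply along paths, so we may assume that $ij$ is an edge of the color chosen in (∗).

Take $k\notin K$. Neither $ik$ nor $jk$ is an edge of that color. If one of them is an edge, Lemma 2(b) gives $B_{ik}=B_{jk}$. If neither is, both maps are zero, and the equality holds again. By (1),
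$$D_if(\bar\xi+e^{(k)})=\bigl(I+B_{ik}(\cdot,M_ke)\bigr)M_i,$$
and similarly for $j$, with the same left factor. Taking $e=\xi_k$, we see that $(D_if)^{-1}D_jf$ keeps its value at $\bar\xi$ when $\xi_k$ is replaced by $0$. So it does not involve $x_k$, which proves (∗∗).

Assume for convenience that $K=[m]$. Let $\bar x\in\Sigma^n$ and $2\le j\le m$, and let $\bar x'$ be $\bar x$ with $x_j$ replaced by $0$. By (1),
$$f(\bar x)=f(\bar x')+D_jf(\bar x')x_j=f(\bar x'+e^{(1)}),\qquad e=D_1f(\bar x')^{-1}D_jf(\bar x')x_j.$$
By (∗∗), $e$ depends only on $\bar x_K$. Applying this for $j=2,\dots,m$ in turn, we get
$$f(\bar x)=f\bigl(g(\bar x_K),0,\dots,0,x_{m+1},\dots,x_n\bigr)$$
for some map $g:\Sigma^m\to\Sigma$. Setting $x_{m+1}=\dots=x_n=0$ shows that $g(\bar x_K)=f(\bar x_K,\bar0)$. Thus (3) holds with reduced quasigroups $g$ and $h$.

Finally, among all such representations choose one with $|K|$ least. Then $g$ is semilinear, since otherwise the same argument would decompose $g$ and give a smaller $K$. ▲

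## 4. Bounds on the number of $n$-quasigroups

**Theorem 2** (on the number of $n$-quasigroups). *For every $n\ge5$,*
$$3^{n+1}2^{2^n+1}\le v_n\le(3^{n+1}+1)2^{2^n+1}.$$

*Proof.* Let $t_n$ be the number of reduced $n$-quasigroups that are not semilinear. By Propositions 1 and 2,
$$v_n=4\cdot6^n(3s_n-2+t_n),\qquad\text{where}\quad 4\cdot6^ns_n=3^n2^{2^n+1}.$$
So it suffices to show that
$$2\le t_n\le s_n/3^n\qquad(n\ge5).\tag{4}$$

*Lower bound.* For $a\in\Sigma\setminus\{0\}$, put $x*_ay=x+y+\langle x,a\rangle\langle y,a\rangle a$. By Proposition 2 and its proof, this is a reduced quasigroup that is semilinear for $a$ only. For distinct nonzero $a,b$, consider
$$\bigl((x_1*_ax_2)*_bx_3\bigr)+x_4+\dots+x_n.$$
Setting all arguments except $x_1,x_2$ to zero gives $*_a$, and doing so for all except $x_1,x_3$ gives $*_b$. These six reduced quasigroups are therefore distinct and not semilinear.

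*Upper bound.* We count the representations (3). Put $m=|K|$ and $r=n-m+1$. Either $h$ is not semilinear, or $g$ and $h$ are both semilinear but have no value of $a$ in common. By Proposition 2,
$$t_n\le\sum_{m=2}^{n-1}\binom nm\Bigl((3s_m-2)\,t_r+6(s_m-1)(s_r-1)\Bigr).\tag{5}$$
We have $s_2=2$, $s_3=16$, $s_4=2048$, $s_5=2^{26}$. Theorem 1 gives $t_2=0$, and then (5) gives
$$
\begin{aligned}
t_3&\le3\cdot6=18,\\
t_4&\le6\,(4\cdot18+90)+4\cdot90=1332,\\
t_5&\le10\,(4\cdot1332+12282)+10\,(46\cdot18+1350)+5\cdot12282=259290.
\end{aligned}
$$
Since $3^5\cdot259290=63007470<2^{26}$, the bound (4) holds for $n=5$.

Now let $n\ge6$. By these values and induction, $t_r\le2s_r$ for $2\le r<n$. So the factor after the binomial coefficient in (5) is at most
$$12s_ms_r=12\cdot2^{2^m+2^r-n-3}\le12\cdot2^{2^{n-1}-n+1}.$$
The binomial coefficients sum to less than $2^n$. Hence
$$t_n\le24\cdot2^{2^{n-1}}\le\frac{2^{2^n}}{2\cdot6^n}=\frac{s_n}{3^n},$$
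where the second inequality follows from $48\cdot6^n<2^{3n+6}\le2^{2^{n-1}}$. ▲

**Corollary 1** (the asymptotics). *As $n\to\infty$, the number of $n$-quasigroups of order 4 is $3^{n+1}2^{2^n+1}(1+O(3^{-n}))$. The number $v_{n-1}$ of distance 2 MDS codes in $\Sigma^n$ is $3^n2^{2^{n-1}+1}(1+O(3^{-n}))$.*
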